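\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
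\DeclareMathOperator{\wid}{wd}

\title[Higher-dimensional Heegaard Floer and Khovanov homology]{Khovanov homology from higher-dimensional Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher-dimensional Heegaard Floer homology, Khovanov homology}
\subjclass[2020]{Primary 53D40; Secondary 57K18.}

\begin{document}

\begin{abstract}
Yuan assigned a group $Kh^\sharp$ to a braid closure by counting curves in a Milnor fiber of complex dimension $n$. He proved that it is a link invariant for $n\neq3$ and conjectured that it is Khovanov homology with a collapsed grading. Working in characteristic two, we prove invariance for $n=3$ and prove the conjecture for $n=2$, with untwisted coefficients. For $n>3$ we show that $Kh^\sharp$ is the cohomology of a differential on Khovanov homology, and that this differential vanishes once $n$ exceeds an explicit bound in terms of either the braid index or the homological width. Thus every link satisfies the conjecture in all but finitely many dimensions, and every alternating link satisfies it in all dimensions for which it was posed.
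\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer theory provides several geometric models for Khovanov homology \cite{Kho}. The symplectic Khovanov homology of Seidel and Smith \cite{SS} was identified with it in characteristic zero by Abouzaid and Smith \cite{AS}. In characteristic two, Rezazadegan \cite{Rez} related the two by a spectral sequence. LePage and Shende \cite{LS} showed that Aganagic's invariant, which is defined on a Coulomb branch, is Khovanov homology over $\mathbb{Z}$.

This paper concerns a different model, $Kh^\sharp$. Colin, Honda, and Tian \cite{CHT20} defined it by higher-dimensional Heegaard Floer homology in a Milnor fiber of complex dimension $n=2$. Yuan \cite{Yuan} extended the definition to higher dimensions, proved link invariance for $n>3$, and conjectured that the result is always Khovanov homology. His evidence was the unknot, the Hopf links and the trefoils, and we know of no further cases in the literature.

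We prove the conjecture for all links when $n=2$, and for each link when $n$ is large. In the remaining dimensions $n>3$ we obtain a spectral sequence from Khovanov homology to $Kh^\sharp$. We do not prove that it always degenerates, so the conjecture is not settled in full. We also prove invariance in the missing dimension $n=3$.

The idea is to decompose the Lagrangian spheres into thimbles. After a rescaling, the $A_\infty$-category of thimbles has a limit at $\hbar=0$ in which only triangles and quadrilaterals are counted, and this limit does not depend on $n$. We identify it with the category of standard modules over Webster's algebra \cite{Web16,Web17}. It then remains to control the deformation in $\hbar$.

The closest earlier work is \cite{CHT25}. For $n=2$, Colin, Honda, and Tian prove there that the triangulated envelope of their surface category is independent of the choice of arcs. They also propose strands dgas, of the same kind as our limit, as conjectural models for it. Our map $\rho$ in Section \ref{sec-algebra} is a version, with red strands and Hecke crossings, of their map for the nilHecke algebra. Strands algebras were obtained from Fukaya categories by Auroux \cite{Aur}, and thimbles were matched with standard modules by Mak and Smith \cite{MS}. The passage from Hecke to nilHecke generators goes back to Brundan and Kleshchev \cite{BK} and Rouquier. The rigidity argument for $n=2$ adapts the methods of Soergel \cite{Soe}, Fiebig \cite{Fie} and Rouquier \cite{Rou}.

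In Section \ref{sec-def}, we fix conventions and state the results. In Section \ref{sec-three}, we treat $n=3$. In Section \ref{sec-model}, we compute the category of thimbles to leading order, and in Section \ref{sec-mutation} we show that braids act on it by mutation. In Section \ref{sec-algebra}, we compare it with Webster's algebra. Sections \ref{sec-high} and \ref{sec-two} complete the proofs for $n>3$ and $n=2$. Section \ref{sec-examples} contains examples.

\section{Definitions and main results}\label{sec-def}

\subsection{The invariant and the conjecture}
Let $f$ be a polynomial with simple real roots $z_1<\dots<z_{2\kappa}$ inside a large rectangle $D\subset\mathbb{C}$. Consider the Lefschetz fibration
\[
p\colon W=\{(x,z)\in\mathbb{C}^n\times D\mid x_1^2+\dots+x_n^2=f(z)\}\to D,\qquad p(x,z)=z .
\]
An \emph{arc} is an embedded path $\gamma$ whose interior avoids the roots and whose endpoints are roots or lie on the bottom edge of $D$. We identify it with the Lagrangian $\{(x,z)\mid z\in\gamma,\ x\in\sqrt{f(z)}\,\mathbb{R}^n\}$. This is a sphere if both endpoints are roots and a thimble if one is. A \emph{tuple} is a set of $\kappa$ disjoint arcs.

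Let $\alpha$ be the tuple of segments $[z_{2a-1},z_{2a}]$. In \cite{Yuan}, a $\kappa$-strand braid $\sigma$ determines two tuples of spheres. After a diffeomorphism of the base they are $\alpha$ and $\beta\alpha$, where $\beta$ is a $2\kappa$-strand braid with plat closure $\widehat\sigma$. Thus
\[
Kh^\sharp(\widehat\sigma)=\widehat{HF}(W,\alpha,\beta\alpha).
\]
A curve with domain $F$ has weight $\hbar^m$, where $m=\kappa-\chi(F)$ and $|\hbar|=2-n$.

The curve counts of \cite{Yuan} are made mod $2$, and we fix a field $\F$ of characteristic $2$ throughout. For $n\geq3$ the coefficient ring is the graded field $\K=\F[\hbar^{\pm1}]$. For $n=2$ it is $\K=\F((\hbar))$. That is, we set to $1$ the variables $e^A$ of \cite{Yuan}, which record homology classes and occur only for $n=2$ and links with several components. Gradings are relative, and the handedness of crossings is that of \cite[Section 6]{Yuan}.

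\begin{conjecture}[Yuan]\label{conj}
For $n=2$ or $n>3$, there is an isomorphism of graded $\K$-modules $Kh^\sharp(\widehat\sigma)\cong Kh(\widehat\sigma;\F)\otimes\K$, where $Kh^{i,j}$ has degree $i-j$. For $n>3$ this says that
\[
Kh^{\sharp,k}(\widehat\sigma)\cong\bigoplus_{i-j\equiv k\bmod n-2}Kh^{i,j}(\widehat\sigma;\F).
\]
\end{conjecture}

Our first result completes the main theorem of \cite{Yuan}.

\begin{theorem}\label{thm-three}
$Kh^\sharp(\widehat\sigma)$ is a link invariant for $n=3$, and hence for all $n\geq2$.
\end{theorem}

Put $c=n-1$ if $n$ is even and $c=(n-3)/2$ if $n$ is odd.

\begin{theorem}\label{thm-diff}
Let $n>3$. There is a differential $d=\sum_{N\geq1}\hbar^Nd_N$ on $Kh(\widehat\sigma;\F)\otimes\K$ whose cohomology is $Kh^\sharp(\widehat\sigma)$. The map $d_N$ raises $i-j$ by exactly $1+(n-2)N$, and it raises $i-j/2$ by at least $1+cN$. If $n\geq2\kappa+2$, then $d=0$.
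\end{theorem}

Let $\mathrm{b}$ be the braid index of the link. Let $\wid$ be its homological width over $\F$, that is, one more than the difference between the extreme values of $i-j/2$ on $Kh$.

\begin{theorem}\label{thm-main}
Conjecture \ref{conj} holds in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $n\geq2\mathrm{b}+2$;
\item $n\geq4$ is even and $\wid\leq n$;
\item $n\geq5$ is odd and $2\wid<n$.
\end{enumerate}
\end{theorem}

Case (2) follows from Theorem \ref{thm-diff} applied to a minimal braid. In cases (3) and (4) we have $\wid-1\leq c$, so every $d_N$ vanishes. Case (1) is proved in Section \ref{sec-two}. Quasi-alternating links have $\wid=2$ \cite{MO}, which gives:

\begin{corollary}\label{cor-alt}
Conjecture \ref{conj} holds for all quasi-alternating links, in particular for nonsplit alternating links, for $n=2$ and every $n>3$.
\end{corollary}

Split alternating links are covered as well, because the complex of a split braid is a tensor product by (C) below.

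\subsection{Curves and the category of tuples}
We take from \cite{CHT20} the $A_\infty$-operations $\mu^k$ and their invariance properties. A curve contributing to $\mu^k$ consists of a $\kappa$-fold cover $\pi\colon\dot F\to\Sigma$, with $m$ branch points, of a disk with $k+1$ boundary punctures, together with a map $v\colon\dot F\to W$. Write $z=p\circ v$.

Over a crossing of two arcs the Lagrangians meet cleanly in $S^{n-1}$. As in \cite[Section 4]{Yuan}, we perturb in the fiber direction by a perfect Morse function, deforming the symplectic connection accordingly. The crossing then contributes $H=H^*(S^{n-1})=\langle1,\theta\rangle$. A common endpoint of two arcs contributes one generator.

We use almost complex structures $J_\zeta$, $\zeta\in\Sigma$, that are close to the standard one, agree with it near the critical points and at infinity, and make $p$ holomorphic for some complex structure $j_\zeta$ on $D$. These suffice for transversality. Indeed, where $dz\neq0$, the variations of $J_\zeta$ in this class, applied to $dv$, span $TW$. A component on which $z$ is constant has degree one over $\Sigma$, because the arcs of a tuple are disjoint. It is a strip in a fiber, which is generically regular, or a constant polygon at a critical point. In our computations the arcs of such a polygon are successive small rotations of one another, so it is regular.

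Since $z$ solves a Beltrami equation, we have:
\begin{itemize}
\item[(C)] On each component of $\dot F$, the map $z$ is constant or is open and orientation-preserving. Hence the $2$-chain $z(\dot F)$, called the \emph{domain}, is nonnegative, and $z$ avoids the regions of multiplicity zero.
\end{itemize}
As arcs are intervals, the domain is determined by the asymptotics of the curve.

Tuples are the objects of a partially wrapped $A_\infty$-category $\cF$ over $\K$. It is obtained by inverting continuation elements, as in \cite{GPS}; compare \cite[Section 2]{CHT25}. Isotopic tuples are isomorphic, and the directed category of any transverse sequence of tuples maps to $\cF$. Moreover $\Hom(X,Y)=\widehat{HF}(X^+,Y)$, where $X^+$ is $X$ with its ends on the bottom edge moved to the right of all ends of $Y$.

\section{Invariance in dimension three}\label{sec-three}

We use the notation of \cite[Section 3]{Yuan}. The tuple $\widetilde{\boldsymbol a}'$ is obtained from $\widetilde{\boldsymbol a}$ by sliding the first arc over the second, and $\widetilde a_i\cap\widetilde a_i'=\{\Theta_i,\Xi_i\}$. The hypothesis $n\neq3$ enters the invariance proof there only through \cite[Lemma 3.2]{Yuan}, which says that $\boldsymbol\Theta$ and $\boldsymbol\Xi$ are cocycles. So Theorem \ref{thm-three} follows from the next lemma.

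\begin{lemma}
For $n=3$, the generators $\boldsymbol\Theta$ and $\boldsymbol\Xi$ are cocycles.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\boldsymbol\Theta$. By (C), each pair of arcs with $i>2$ bounds a separate strip, which has index $0$ or $3$. So we may take $\kappa=2$. Then $\chi$ is even, and by \cite[(3.1)--(3.3)]{Yuan} curves from $\boldsymbol\Theta$ to $\boldsymbol\Xi$, $\{\Theta_1,\Xi_2\}$ and $\{\Xi_1,\Theta_2\}$ have index $\chi+6$, $\chi+1$ and $\chi+3$, respectively. The first of these is even.

In the second case the domain is the thin bigon between the two copies of the second arc. It is disjoint from the first arcs. So $F$ consists of two strips, and the index is $3$.

In the third case the domain is the large bigon with multiplicity one. By (C), $z$ is injective on the interior of the nonconstant part of $F$, so $F$ is planar. It has at most two boundary circles, so $\chi\geq0$ and the index is at least $3$. Thus no curve has index $1$.
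\end{proof}

From now on $n\neq3$. We also assume $\kappa\geq2$, since for $\kappa=1$ the invariant is $H^*(S^n;\K)$.

\section{A model calculation of thimbles}\label{sec-model}

\subsection{Quadrilaterals}
The following extends \cite[Lemma 4.2]{Yuan} to corners at critical values.

\begin{lemma}\label{lem-quad}
Suppose that the domain from one pair of intersection points to another is an embedded quadrilateral $B$. Suppose that $B$ contains no critical value except possibly at a corner, and that its other corners are convex. Then the corresponding coefficient of $\hbar$ in the differential is
\[
1\otimes1\mapsto1\otimes\theta+\theta\otimes1,\qquad 1\otimes\theta,\ \theta\otimes1\mapsto\theta\otimes\theta,\qquad\theta\otimes\theta\mapsto0.
\]
At a critical corner, one inserts $1$ if it is an input and takes the coefficient of $\theta$ if it is an output.
\end{lemma}

\begin{proof}
Use the standard complex structure and the unperturbed Lagrangians. Here $F$ is a disk, and $z$ identifies it with $B$. Up to translation, $B$ has a unique double branched covering map onto the strip with the required corners.

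The map $x/\sqrt{f}\colon B\to\mathbb{C}^n$ is holomorphic and is real on the sides. At a critical corner $z_i$ of angle $\phi<2\pi$, it is $o(|z-z_i|^{-1/2})$. By reflection it is a Laurent series in $(z-z_i)^{\pi/\phi}$, so it is bounded. Hence it is a constant in $S^{n-1}$.

The linearized operator is built from the base operator, which is surjective for an embedded quadrilateral, and $n-1$ copies of $\bar\partial$ on a disk with real boundary values. So the moduli space is a regular copy of $S^{n-1}$, and it evaluates by the identity at each noncritical corner. The induced map is the product of $H$ followed by its coproduct.
\end{proof}

\subsection{The strands category}
Let $T_i$ be the thimble running straight down from $z_i$. For $I=\{i_1<\dots<i_\kappa\}\subset\{1,\dots,2\kappa\}$, let $T_I$ be the tuple of the $T_i$ with $i\in I$. Write $I\leq J$ if $i_a\leq j_a$ for all $a$, and fix a linear order $\preceq$ refining $\leq$. Then $\End(T_I)=\K$, and $\Hom(T_I,T_J)=0$ unless $I\leq J$.

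Represent $T_I$ by parallel rays, tilted further to the right the smaller $I$ is for $\preceq$. For $I\prec J$, the ray of $T_I$ from $z_i$ and the ray of $T_J$ from $z_j$ meet at $z_i$ if $i=j$, cross once if $i<j$, and are disjoint if $i>j$. So the Floer complex has a basis $w\theta_G$, where
\[
w\in\mathfrak{S}_\kappa,\qquad i_a\leq j_{w(a)}\ \text{for all }a,\qquad G\subset\{a\mid i_a<j_{w(a)}\}.
\]
Here $G$ is the set of strands labeled by $\theta$, and we multiply the $\theta_a$ as in an exterior algebra. With the usual gradings of the thimbles, $w\theta_G$ has degree $(n-1)|G|$. Let $\ell(w)$ be the number of inversions of $w$.

\emph{We now replace each $\theta$ by $\hbar\theta$}, so that $w\theta_G$ has degree $|G|$. Let $\Lambda=\F[[\hbar]]$ if $n=2$ and $\Lambda=\F[\hbar]$ if $n>3$.

\begin{proposition}\label{prop-strands}
The rescaled generators span a directed $A_\infty$-category $\cS$ over $\Lambda$. Its reduction $\cD=\cS/\hbar$ is the dg category with
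\begin{equation}\label{eq-dga}
\begin{gathered}
(w'\theta_{G'})(w\theta_G)=w'w\,\theta_{w^{-1}(G')}\theta_G,\\
d(w\theta_G)=\sum_{a<b,\ w(a)>w(b)}w\,(a\,b)\,(\theta_a+\theta_b)\theta_G .
\end{gathered}
\end{equation}
A curve with $k$ inputs and $m$ branch points that contributes with coefficient $\hbar^N$ satisfies
\begin{equation}\label{eq-ineq}
m+k-2=(n-1)N,\qquad \sum\ell(\mathrm{inputs})-\ell(\mathrm{output})\geq m .
\end{equation}
\end{proposition}

\begin{proof}
Let $t$ be the number of $\theta$'s in the output minus the number in the inputs. Then $N=m-t$. Before rescaling, the degree formula reads $(n-1)t=2-k+(n-2)m$. This is the equality in \eqref{eq-ineq}.

Terms with $(k,m)=(1,0)$ are Morse differentials on $S^{n-1}$, and they vanish. For all other terms $N\geq0$, with equality exactly when $(k,m)$ is $(2,0)$ or $(1,1)$.

If $(k,m)=(2,0)$, the curve is a union of $\kappa$ triangles. Each is counted as in Lemma \ref{lem-quad} and gives the product of $H$. If $(k,m)=(1,1)$, the curve is a quadrilateral together with trivial strips. Its sides lie on two pairs of parallel rays, so its domain is a parallelogram. As for the triangles, the acute corners are the inputs. Hence the parallelogram uncrosses an inverted pair of strands, and Lemma \ref{lem-quad} gives \eqref{eq-dga}.

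For the inequality, consider the discriminant of the $\kappa$ values of $z$ over $\zeta\in\Sigma$. Along a side of $\Sigma$, the difference of two of these values stays in an open half-plane, because they lie on distinct parallel rays. At a puncture, the arguments of the squared difference determined by the two adjacent sides agree, unless the pair is inverted, in which case they differ by $2\pi$. So the discriminant has winding number $\sum\ell(\mathrm{inputs})-\ell(\mathrm{output})$.

On the other hand, $(\pi,z)$ is a pseudoholomorphic curve in $\Sigma\times D$. By positivity of intersections and the local adjunction formula, the same winding number equals $m+2\delta$, where $\delta\geq0$ counts the singularities of this curve.
\end{proof}

\section{Arc slides as mutations}\label{sec-mutation}

\subsection{Exact triangles}
Let $U\subset D$ be a disk. Let $Y$ be a set of disjoint thimbles and spheres outside $U$, such that every component of $D\setminus(U\cup Y)$ meets $\partial D$. Sets of $\kappa-|Y|$ disjoint arcs in $U$ form a category like $\cF$, with wrapping along each interval of $U\cap\partial D$.

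\begin{lemma}\label{lem-add}
The assignment $X\mapsto X\cup Y$ preserves products, isomorphisms and exact triangles.
\end{lemma}

\begin{proof}
Each of these is witnessed by the operations among finitely many transverse objects $X_0,\dots,X_r$, which may include pushoffs of one another. Choose copies $Y_0,\dots,Y_r$ of $Y$ by rotating each arc slightly about a critical endpoint. The direction is chosen so that these endpoints form the unit $e\in\widehat{CF}(Y_i,Y_j)$ for $i<j$.

By (C), a curve with inputs of the form $y\cup e$ is the union of a curve over $U$ and one polygon near each arc of $Y$. If the output on an arc of $Y$ is the unit, the polygon has zero area. It is then constant, and there is exactly one, regular, solution for each $\Sigma$. The only other possible output is the point class of a sphere. It raises the dimension by $n$, so it does not occur in rigid curves. Thus $y\mapsto y\cup e$ is a strict $A_\infty$-functor, and it preserves continuation elements.
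\end{proof}

Suppose that two arcs meet only at a common endpoint $z_i$. Joining them and pushing off $z_i$, to either side, gives their Lagrangian surgery. In ordinary Floer theory the three Lagrangians form an exact triangle \cite{Sei03,BC}. In particular, the sphere over $[z_i,z_{i+1}]$ is the cone of $1\in H=\Hom(T_i,T_{i+1})$; compare \cite[Section 18]{Sei08}. By Lemma \ref{lem-add}, these triangles remain exact when disjoint arcs are added.

\subsection{The action of a half twist}
Let $T'$ be the thimble that starts at $z_{i+1}$, passes above $z_i$, and descends just to the left of $T_i$. Let $\sigma_i$ be the half twist taking $T_i$ to $T'$ and $T_{i+1}$ to $T_i$. Angle brackets denote generated triangulated subcategories.

\begin{lemma}\label{lem-slide}
Let $Y$ consist of the appropriate number of thimbles $T_j$ with $j\neq i,i+1$. Then:
\begin{enumerate}
\item $\langle T_i\cup Y,\,T_{i+1}\cup Y\rangle=\langle T_i\cup Y,\,T'\cup Y\rangle$;
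\item $T_i\cup T_{i+1}\cup Y$ and $T_i\cup T'\cup Y$ are isomorphic up to shift.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two surgeries of $[z_i,z_{i+1}]$ with $T_i$ are $T_{i+1}$ and $T'$.

(2) By Lemma \ref{lem-add} we may omit $Y$. One surgery of $T'$ with $T_{i+1}$ is an arch $\gamma$ over $T_i$, with one leg on each side of $T_i$. So there is an exact triangle with vertices
\[
X=T_i\cup T_{i+1},\qquad X'=T_i\cup T',\qquad Z=T_i\cup\gamma .
\]
We show that $\Hom(Z,X')=\Hom(Z,X)=0$. Then $\End(Z)=0$, so $Z\cong0$. The first group vanishes because $Z^+$ can be taken disjoint from $T'$.

For the second group, the left leg of $\gamma^+$ crosses $T_i$ and $T_{i+1}$, while $T_i^+$ and the right leg cross only $T_{i+1}$. The generators form three groups:
\begin{itemize}
\item $C_0\cong H$, using $z_i$ and the crossing of the left leg with $T_{i+1}$;
\item $C_1\cong H\otimes H$, using $\gamma^+\cap T_i$ and $T_i^+\cap T_{i+1}$;
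\item $C_2\cong H$, using $z_i$ and the crossing of the right leg with $T_{i+1}$.
\end{itemize}
The domain from $C_0$ to $C_2$ is the bigon between $\gamma^+$ and $T_{i+1}$. The arcs $T_i$ and $T_i^+$ cut it into two embedded quadrilaterals with a corner at $z_i$. These are the domains from $C_0$ to $C_1$ and from $C_1$ to $C_2$. By (C), the differential strictly raises the subscript.

By Lemma \ref{lem-quad}, to leading order in $\hbar$ the maps $C_0\to C_1\to C_2$ are the coproduct and the product of $H$. So the first is injective and the second is surjective over $\K$. The ranks are $2,4,2$, and hence the complex is acyclic.
\end{proof}

Let $s_i$ exchange $i$ and $i+1$.

\begin{corollary}\label{cor-flag}
For every $I$, we have $\langle\sigma_iT_J\mid J\succeq I\rangle=\langle T_{s_iJ}\mid J\succeq I\rangle$.
\end{corollary}

\begin{proof}
Unless $J\cap\{i,i+1\}=\{i\}$, the object $\sigma_iT_J$ is a shift of $T_{s_iJ}$, by Lemma \ref{lem-slide}(2) or trivially. In the remaining case $s_iJ\succ J$, and Lemma \ref{lem-slide}(1) applies to the pair $J,s_iJ$.
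\end{proof}

An exceptional collection is determined up to shifts by its flag of subcategories. Explicitly, $\sigma_iT_I$ is obtained up to shift from $X=T_{s_iI}$ by the successive replacements
\begin{equation}\label{eq-mut}
X\rightsquigarrow\operatorname{Cone}\big(\hom(E,X)\otimes E\to X\big),
\end{equation}
where $E$ runs through the $T_{s_iJ}$ with $J\succ I$, in decreasing order of $s_iJ$. The arguments of this section use only the topology of the arcs. So they apply equally to the image of the $T_i$ under any braid.

\section{Comparison with Webster's algebra}\label{sec-algebra}

\subsection{Review}
Let $\widetilde R$ be Webster's algebra of diagrams with $2\kappa$ red and $\kappa$ black strands over $\F$ \cite[Section 2]{Web16}, reflected in a vertical line. Number the gaps cut out by the red strands $1,\dots,2\kappa+1$ from left to right. Idempotents correspond to weakly increasing sequences $g=(g_1,\dots,g_\kappa)$ of gaps, and a subset $I$ is regarded as such a sequence. Write $P_g$ for the projective modules, $\widetilde R(g,h)=\Hom(P_g,P_h)$, and $M(g)=\Hom(P_g,M)$. The tensor product algebra $R$ is the quotient of $\widetilde R$ by the idempotents with $g_\kappa=2\kappa+1$. We use the following facts.

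\begin{itemize}
\item[(W1)] \cite[Section 4]{Web17}. The algebra $\widetilde R$ acts faithfully on a sum of copies of $\F[x_1,\dots,x_\kappa]$, one for each $g$. A dot acts by $x_a$, and a black crossing by the divided difference $\partial_a$. A black strand crossing a red one acts by $1$ if $g_a$ increases and by $x_a$ if it decreases. The space $\widetilde R(g,h)$ is free over $\F[x_1,\dots,x_\kappa]$, with a basis consisting of one reduced diagram for each $w\in\mathfrak S_\kappa$.
\item[(W2)] \cite[Section 2.2]{Web16}. The algebra $R$ is finite-dimensional, cellular and quasi-hereditary. Its standard module $\Delta_I$ is the quotient of $P_I$ by the images of all $P_g$ with $g>I$. Reflection of diagrams gives a duality that fixes the simple modules, and the dual of $\Delta_I$ is the costandard module $\nabla_I$.
\item[(W3)] \cite[Theorem 6.15, Proposition 6.20]{Web17}. There are graded autoequivalences $\B_i$ of $D^b(R)$, satisfying the braid relations, that mutate the standard modules: $\langle\B_i\Delta_J\mid J\succeq I\rangle=\langle\Delta_{s_iJ}\mid J\succeq I\rangle$.
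\item[(W4)] \cite[Theorem 1.1]{Web16}; see also \cite[Section 1]{LS}. Let $C$ be the module of $\kappa$ adjacent cups, which is one-dimensional and supported at $g=(2,4,\dots,2\kappa)$. Then $\Ext^*(C,\B_\beta C)$ is the Khovanov homology of the plat closure of $\beta$. Up to shifts, the internal degree is $j$ and the cohomological degree is $i-j$.
\end{itemize}

\subsection{Resolutions of the standard modules}
For $G\subset\{1,\dots,\kappa\}$, let $I+G$ be the sequence obtained from $I$ by adding $1$ to the entries indexed by $G$. It is weakly increasing. Let $\theta_a$ act on the span of symbols $e_G$ by deleting $a$ from $G$, and by zero if $a\notin G$. Define
\[
K_I=\bigoplus_GP_{I+G}\otimes e_G,\qquad |e_G|=-|G|,\qquad d=\sum_ax_a\otimes\theta_a .
\]
For $\e\in\{0,1\}^\kappa$, put $I(\e)=\{2a-1+\e_a\}_{a=1}^\kappa$. Let $I_0=\{1,\dots,\kappa\}$.

\begin{lemma}\label{lem-res}\leavevmode
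\begin{enumerate}
\item The space $\Delta_J(g)$ has basis $\{\partial_w\mid g_a\leq j_{w(a)}\text{ for all }a\}$.
\item The image $\overline K_I$ of $K_I$ over $R$ is a projective resolution of $\Delta_I$. The algebra $R$ has global dimension at most $2\kappa$.
\item The cube of modules $\Delta_{I(\e)}$, with edge maps induced by $1$, resolves $C$.
\item Each $\Delta_J$ has simple socle $\Delta_{I_0}$, which occurs once as a composition factor.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W1), we may write elements of $\widetilde R(g,h)$ as sums of permutations with rational coefficients and filter them by the Bruhat order. Dots and red crossings preserve this filtration. The graded piece of $w$ is
\[
\bigotimes_a x^{\max(g_a-h_{w(a)},\,0)}\,\F[x],
\]
as one sees from the reduced diagram of $w$. So the graded pieces of each complex below are tensor products of one-strand complexes.

(1) The one-strand complex $P_{j+1}(g)\xrightarrow{x}P_j(g)$ is injective. Its cokernel is $\F$ if $g\leq j$ and is zero otherwise. Hence $K_J$ resolves a module with the stated basis; for those $w$, the reduced diagram acts by $\partial_w$. This module is a quotient of $P_J$ by images of some $P_g$ with $g>J$, and it vanishes at every $g\not\leq J$. So it is $\Delta_J$.

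(2) The one-strand factors of $\Hom(K_I,\nabla_J)$ are dual to the maps $\Delta_j(i+1)\to\Delta_j(i)$ induced by $1$. They are acyclic unless $i=j$. So the cohomology is $\F$, in degree zero, if $I=J$, and it vanishes otherwise. Thus $\overline K_I\to\Delta_I$ induces an isomorphism on $\Ext^*(-,\nabla_J)$ for all $J$, and it is a quasi-isomorphism.

It follows that standard modules have projective dimension at most $\kappa$, and dually costandard modules have injective dimension at most $\kappa$. Every module is therefore an iterated extension of objects $\Delta_J[r]$ with $0\leq r\leq\kappa$. So it has projective dimension at most $2\kappa$.

(3) The one-strand factors are $\Delta_{2b-1}(g_a)\to\Delta_{2b}(g_a)$, where $b=w(a)$. They are acyclic unless $g_a=2b$. As $g$ is weakly increasing, only $w=1$ and $g=(2,4,\dots,2\kappa)$ contribute.

(4) Let $g_0=(1,\dots,1)$. The algebra $\widetilde R(g_0,g_0)$ is the nilHecke algebra, a matrix algebra of size $\kappa!$ over its center, and $\dim\Delta_J(g_0)=\kappa!$. So exactly one composition factor of $\Delta_J$ is nonzero at $g_0$. By (1), the maps $\Delta_J(g)\to\Delta_J(g_0)$ induced by $1$ are injective, so every nonzero submodule is nonzero at $g_0$. Hence the socle is that composition factor. Finally, $\Delta_{I_0}$ is simple because $I_0$ is minimal, and $1$ induces a nonzero map $\Delta_{I_0}\to\Delta_J$.
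\end{proof}

\begin{proposition}\label{prop-rho}
There is an equivalence $\Tw\cD\simeq D^b(R)$ taking $T_I$ to $\Delta_I$.
\end{proposition}

\begin{proof}
Let $s_a$ exchange $x_a$ and $x_{a+1}$, and put
\[
\tau_a=\partial_a+s_a=1+(1+x_a+x_{a+1})\partial_a .
\]
These operators generate the polynomial representation of the degenerate affine Hecke algebra. They satisfy the Coxeter relations, so they define $\tau_w$ for $w\in\mathfrak S_\kappa$. Moving a dot through a reduced word gives
\begin{equation}\label{eq-hecke}
x_{w(a)}\tau_w+\tau_wx_a=\sum_{b\,:\ w\text{ inverts }\{a,b\}}\tau_{w(a\,b)} .
\end{equation}
Let $\mathfrak S_\kappa$ permute the $e_G$, and define
\[
\rho(w\theta_G)=\tau_w\otimes w\theta_G\colon K_I\to K_J .
\]

We check that this is defined over $\widetilde R$. Each nonzero component goes from some $P_g$ to some $P_h$ with $g_a\leq h_{w(a)}$ for all $a$. Since $g$ and $h$ are weakly increasing, this condition passes to every $w'\leq w$ in the Bruhat order. So $\partial_{w'}\in\widetilde R(g,h)$ for all such $w'$, and $\tau_w$ is a polynomial combination of these.

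The map $\rho$ is clearly multiplicative. By \eqref{eq-hecke},
\[
[d,\rho(w\theta_G)]=\sum_{a<b,\ w(a)>w(b)}\tau_{w(a\,b)}\otimes w(\theta_a+\theta_b)\theta_G .
\]
As operators on the $e_G$, we have $(a\,b)(\theta_a+\theta_b)=\theta_a+\theta_b$. So the right side is $\rho(d(w\theta_G))$, and $\rho$ is a dg functor.

By Lemma \ref{lem-res}(1), the complex $\Hom(\overline K_I,\Delta_J)=\bigoplus_G\Delta_J(I+G)$ has a basis indexed by the same pairs $(w,G)$ as $\cD(I,J)$. The image of $w\theta_G$ in it is $\tau_w\in\Delta_J(I+G)$. This equals $\partial_w$ plus lower terms, because dots act by zero on the graded pieces. So $\rho$ is a quasi-isomorphism on morphisms, by Lemma \ref{lem-res}(2). The standard modules generate $D^b(R)$.
\end{proof}

\section{Proof for \texorpdfstring{$n>3$}{n>3}}\label{sec-high}

\subsection{Lifting the spheres}\label{sec-lift}
This subsection also applies to $n=2$. Let $\cC=\Tw\cS$. Its reduction modulo $\hbar$ is $D^b(R)$, and after inverting $\hbar$ it embeds fully faithfully in $\Tw\cF$.

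The full twist fixes $\alpha$ and does not change plat closures, so we may take $\beta$ to be a positive word in the $\sigma_i$. Apply the procedure \eqref{eq-mut} in $\cC$, letter by letter, to obtain objects $E_I$. The procedure commutes with base change. By (W3) and Corollary \ref{cor-flag}, we can shift the $E_I$ so that
\[
E_I/\hbar\cong\B_\beta\Delta_I,\qquad E_I[\hbar^{-1}]\cong\beta T_I\ \text{up to shift}.
\]

Write $E_\e=E_{I(\e)}$. By \eqref{eq-dga}, modulo $\hbar$ the space $\Hom^*(E_\e,E_{\e'})$ vanishes unless $\e\leq\e'$. In that case it is the exterior algebra on the $\theta_a$ with $\e_a<\e'_a$. The geometric groups have the same ranks, since only one permutation occurs and the Morse differentials vanish. Hence these cohomology groups are free over $\Lambda$, with bases that lift the monomials $\theta_G$. We pass to a minimal model for the $E_\e$. For an edge of the cube, we denote the two basis elements by $u$ and $\theta$. They have degrees $0$ and $1$.

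\begin{proposition}\label{prop-cube}
There is a twisted complex $L_\beta=\bigoplus_\e E_\e[\kappa-|\e|]$ in $\cC$ with $L_\beta/\hbar\cong\B_\beta C$ and, up to shift, $L_\beta[\hbar^{-1}]\cong\beta\alpha$. Its components along edges are units of $\Lambda$ times $u$. Its other components are divisible by $\hbar$, and they vanish if $n=2$.
\end{proposition}

\begin{proof}
Resolve the spheres of $\beta\alpha$ into thimbles one at a time, using Lemma \ref{lem-add}. This presents $\beta\alpha$ as a twisted complex over $\K$ that contains one shifted copy of each $E_\e$. The subquotient belonging to an edge does not depend on the presentation. By resolving the $a$-th sphere last, we see that each edge component in direction $a$ is a nonzero multiple of the geometric class $1\in H$.

We claim that this class is a multiple of $u$. Since $n\neq3$, every homogeneous element on an edge is a multiple of $u$ or of $\theta$; call this its type. The squares of the cube commute. The product of two basis elements on consecutive edges is nonzero modulo $\hbar$, where it is the monomial that records their types. So parallel edges have the same type, and it suffices to check one edge in each direction $a$.

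As $\kappa\geq2$, we can choose an edge $\e<\e'$ for which position $2a-2$ or $2a+1$ exists and is vacant. Consider the first case; the second is symmetric. Let $J$ be $I(\e)$ with $2a-1$ replaced by $2a-2$. As above, $\Hom(E_J,E_\e)$ and $\Hom(E_J,E_{\e'})$ are free of rank two. Composition with $u$ is bijective between them, because it is so modulo $\hbar$. Over $\K$, Lemma \ref{lem-add} identifies this composition with the product of $H$, in which the point class is nilpotent. So $u$ is not a multiple of the point class. This proves the claim.

We can now rescale the vertices by powers of $\hbar$, adjusting their shifts if $n>3$, so that the shifts are as stated and the edges are units times $u$. This is consistent around squares because products of the $u$'s are nonzero modulo $\hbar$.

A component between vertices at distance $r\geq2$ has degree $1-r<0$, whereas our bases lie in nonnegative degrees. So it vanishes if $n=2$, and it involves only positive powers of $\hbar$ if $n>3$. Thus the twisted complex is defined over $\Lambda$. Modulo $\hbar$ it is a commuting cube whose edges are nonzero multiples of $u$. Such a cube is unique up to rescaling its vertices, so it is $\B_\beta C$ by Lemma \ref{lem-res}(3).
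\end{proof}

Let $L_1$ be the object obtained for the trivial braid. By (W4), $\hom(L_1,L_\beta)$ is a finite free complex over $\Lambda$ that computes $Kh(\widehat\sigma)$ modulo $\hbar$, and computes $Kh^\sharp(\widehat\sigma)$ after inverting $\hbar$.

For the rest of this section $n>3$. We will use the following observation.
\begin{itemize}
\item[(L)] Suppose that two objects over $\F[\hbar]$ have isomorphic reductions $X$, and that $\Ext^{1+(n-2)N}(X,X)=0$ for all $N\geq1$. Then they are isomorphic.
\end{itemize}
Indeed, these groups contain the obstructions to lifting the isomorphism, and any lift is invertible by the graded Nakayama lemma.

\subsection{The two gradings}
We now prove the first two assertions of Theorem \ref{thm-diff}. Give $w\theta_G$ a second degree $\nu=-\ell(w)$. By \eqref{eq-ineq}, a term of $\mu^k$ with coefficient $\hbar^N$ raises $\nu$ by at least $2-k+(n-1)N$.

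Give $\hbar$ the bidegree $(2-n,-c)$, and introduce a variable $\eta$ of bidegree $(0,-1)$. Since $c\leq n-1$, we can insert nonnegative powers of $\eta$ so that $\mu^k$ has bidegree $(2-k,2-k)$. This defines a category $\cS_\eta$ over $\F[\hbar,\eta]$, with $\cS_\eta|_{\eta=1}=\cS$.

On $D^b(R)$, let $\nu$ be the cohomological degree plus half the internal degree. By (W4), this is $i-j/2$ on Khovanov homology. Shift the $P_g$ so that the red crossings acting by $1$ have degree zero. Then $x_a$, $\partial_a$ and $\theta_a$ have $\nu$-degrees $1$, $-1$ and $0$.

With $\tau_a=\partial_a+\eta s_a$, all formulas in the proof of Proposition \ref{prop-rho} become homogeneous, and $\tau_w$ still has leading term $\partial_w$. So $\cS_\eta/\hbar$ is the category of the modules $\Delta_I\otimes\F[\eta]$. Applying \eqref{eq-mut} gives bigraded objects $E_I$ with $E_I/\hbar\cong\B_\beta\Delta_I\otimes\F[\eta]$.

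The groups $\Hom(E_\e,E_{\e'})$ are again free, now on generators $\theta_G$ of bidegree $(|G|,0)$. To see this, note that the matrix entries of a minimal differential are monomials in $\hbar$ and $\eta$, and that they vanish at $\hbar=\eta=1$ by Section \ref{sec-lift}. We next lift $L_\beta$ to $\cS_\eta$.

Suppose that $n$ is odd. A term $\hbar^N\theta_G$ of $L_\beta$ at distance $r\geq2$ satisfies $|G|-(n-2)N=1-r$ and $|G|\leq r$. Hence
\[
r-1\geq\tfrac12\big((n-2)N-1\big)\geq cN .
\]
Multiplying each such term by $\eta^{r-1-cN}$ gives a bigraded twisted complex that equals $L_\beta$ at $\eta=1$.

Suppose that $n$ is even, so that $c=n-1$. Keep only the edge components of $L_\beta$. The Maurer--Cartan equation at distance $r$ has bidegree $(2-r,2-r)$. A term $\hbar^N\eta^e\theta_G$ of this bidegree has $|G|=-N-e$, which forces $N=e=|G|=0$ and $r=2$. That part of the equation holds because the squares of $L_\beta/\hbar$ commute. So we again have a bigraded twisted complex. By (W4) for the unlink, $\Ext^*(C,C)$ lies in even degrees. By (L), our complex is therefore isomorphic to $L_\beta$ at $\eta=1$.

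In both cases the lift reduces modulo $\hbar$ to $\B_\beta C\otimes\F[\eta]$. So the morphism complex between the lifts of $L_1$ and $L_\beta$ has a minimal model $Kh(\widehat\sigma)\otimes\F[\hbar,\eta]$. Its differential has bidegree $(1,1)$ and is divisible by $\hbar$. The coefficient of $\hbar^N\eta^e$ in it raises $i-j$ by $1+(n-2)N$ and raises $i-j/2$ by $1+cN+e$. Setting $\eta=1$ and inverting $\hbar$ gives the required differential $d$.

\subsection{Large dimensions}\label{sec-large}
Finally, let $n\geq2\kappa+2$. Each indecomposable projective $R$-module has a standard filtration, so it is a twisted complex over $\cD$. It has no higher self-extensions, so it lifts to $\cC$. By triangularity of the standard filtrations, the sum $P$ of these lifts generates $\cC$.

The cohomology of $\hom(P,P)$ is free over $\F[\hbar]$ on generators of degree zero. A minimal model is therefore $R_0\otimes\F[\hbar]$, where $R_0$ is the basic algebra of $R$. Its higher operations $\mu^k$ are multiples of $\hbar^N$, with $k=2+(n-2)N\geq n$.

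The simple $R$-modules are absolutely irreducible, as $R$ is cellular. So Lemma \ref{lem-res}(2) gives $HH^k(R_0)=0$ for $k>2\kappa$. The higher operations can thus be removed one at a time, by an $A_\infty$-isomorphism that is the identity modulo $\hbar$. In this way $\cC$ embeds in the perfect complexes over $R\otimes\F[\hbar]$.

Since $\Ext^k(C,C)=0$ for $k\geq n-1>2\kappa$, observation (L) gives $L_\beta\cong\B_\beta C\otimes\F[\hbar]$, and likewise for $L_1$. Hence $Kh^\sharp(\widehat\sigma)\cong Kh(\widehat\sigma)\otimes\K$, and so $d=0$. This completes the proof of Theorem \ref{thm-diff}. \qed

\section{Proof for \texorpdfstring{$n=2$}{n=2}}\label{sec-two}

Here $\hbar$ has degree zero, and gradings give no control of the deformation. We instead add parameters, and show that the resulting family is determined in codimension one.

\subsection{Twisted coefficients}
Let $S=\F[[\hbar,Q_1,\dots,Q_{2\kappa}]]$, with maximal ideal $\fm$ and fraction field $\cK$. The group $H_2(W)$ is spanned by the classes $[T_i]-[T_j]$. Twist the curve counts by the character
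\[
[T_i]-[T_j]\mapsto(1+\hbar Q_i)/(1+\hbar Q_j),
\]
which is possible because thimbles are contractible. All weights are $1$ modulo $\hbar$, so the terms with $N\geq0$ remain integral.

The only other terms have $(k,m)=(1,0)$. On a strand from $i$ to $j>i$, the two gradient lines on $S^1$ differ by the class $[T_i]-[T_j]$. So the Morse differential becomes a unit times $(Q_i-Q_j)\hbar\theta$, which is integral in the rescaled basis. We obtain a directed category $\cS_S$ over $S$. It reduces to $\cS$ modulo the $Q_i$ and to $\cD$ modulo $\fm$. It has the following property.
\begin{itemize}
\item[$(*)$] Let $\fp\subset S$ be a prime of height at most one, and let $I\neq J$. If $J=(I\setminus i)\cup j$ with $i<j$ and $\fp=(Q_i-Q_j)$, then $\Hom^*(T_I,T_J)_\fp$ is $S_\fp/\fp$, in degree $1$. Otherwise it is zero.
\end{itemize}
To prove this, filter by $\ell(w)$, using \eqref{eq-ineq}. The graded piece of $w$ is the Koszul complex on unit multiples of the differences $Q_i-Q_j$, one for each moving strand $i\to j$. At most one of these differences lies in $\fp$. So the piece is acyclic over $S_\fp$ unless exactly one strand moves and its difference generates $\fp$.

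Let $\cS_S'$ be the base change of $\cS_S$ along the endomorphism of $S$ that sends $\hbar$ to $0$ and fixes the $Q_i$. It also reduces to $\cD$ modulo $\fm$, and the same argument shows that it satisfies $(*)$.

\subsection{Rigidity}
\begin{proposition}\label{prop-rigid}
There is an $S$-linear equivalence $\Tw\cS_S\simeq\Tw\cS_S'$ that takes each $T_I$ to $T_I$.
\end{proposition}

\begin{proof}
Steps 1--3 apply to either category.

\smallskip\noindent
\emph{Step 1. The structure ring.} Since $S$ is complete, the projective cover of $\Delta_I$ lifts as in Section \ref{sec-large}. The lift $P(I)$ is an extension of $T_I$ by objects $T_J$ with $J\succ I$. The algebra $A=\End(\bigoplus_IP(I))$ is free over $S$ and lies in degree zero, and our category is that of perfect complexes over $A$. Each $T_I$ corresponds to an $S$-free $A$-module, which we again call $\Delta_I$. Call a module \emph{filtered} if it is an iterated extension of the $\Delta_I$.

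Let $V=\Hom_A(P(I_0),-)$ and $Z=\End_A(P(I_0))$. By Lemma \ref{lem-res}(4), the $Z$-module $S_J=V\Delta_J$ is free of rank one over $S$. By $(*)$, the algebra $A\otimes\cK$ is semisimple with simple modules $\Delta_J\otimes\cK$. So $P(I_0)$ contains each $\Delta_J$ once.

Over $S_\fp$, for $\fp$ of height one, $(*)$ splits the $\Delta_J$ into mutually orthogonal blocks. Each block is a singleton or a pair $I<J$ with $\Ext^1(\Delta_I,\Delta_J)=S_\fp/\fp$. The part of $P(I_0)$ in such a pair is projective, so it is the nonsplit extension. Its endomorphism ring is $\{(y,y')\in S_\fp^2\mid y\equiv y'\bmod\fp\}$. Being free over $S$, the ring $Z$ is the intersection of its localizations at height one primes. Hence
\[
Z=\Big\{(y_J)\in\prod_JS\ \Big|\ y_I\equiv y_J\bmod(Q_i-Q_j)\text{ whenever }J=(I\setminus i)\cup j\Big\}.
\]
In particular, $Z$ and the modules $S_J$ are the same for the two categories.

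\smallskip\noindent
\emph{Step 2. Full faithfulness.} The natural map $\Delta_J\to\Hom_S(VA,S_J)$ is injective modulo $\fm$, by Lemma \ref{lem-res}(4). So it is a split injection of $S$-modules. It follows that for every $S$-module $N$,
\begin{equation}\label{eq-faith}
V\text{ kills no nonzero $A$-submodule of }\Delta_J\otimes_SN .
\end{equation}
Let $V_*=\Hom_Z(VA,-)$ be the right adjoint of $V$. The submodules $\Delta_J\subset V_*S_J$ of $\Hom_S(VA,S_J)$ have the same rank, and the first is saturated, so they are equal. By the snake lemma, $M\cong V_*VM$ for every filtered $M$. Thus $V$ is fully faithful on filtered modules, and hence injective on $\Ext^1$ between them.

\smallskip\noindent
\emph{Step 3. Extensions.} Let $M$ be filtered by modules $\Delta_I$ with $I\prec J$. We claim that
\begin{equation}\label{eq-ext}
V\colon\Ext^1_A(M,\Delta_J)\to\Ext^1_Z(VM,S_J)\quad\text{is bijective.}
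\end{equation}
Over $S_\fp$, the part of $M$ in the block of $J$ is zero or a sum of copies of a single $\Delta_I$ with $I<J$. Each copy contributes $S_\fp/\fp$ to both sides. So the injection \eqref{eq-ext} is bijective at every prime of height one.

By semisimplicity over $\cK$, the two sides are $\Hom_A(M,\Delta_J\otimes\cK/S)$ and $\Hom_Z(VM,S_J\otimes\cK/S)$, and likewise over $S_\fp$. As $S$ is normal, there is an exact sequence
\[
0\to\cK/S\to\bigoplus_{\operatorname{ht}\fp=1}\cK/S_\fp\to N\to0 .
\]
Given $\varphi\colon VM\to S_J\otimes\cK/S$, its localizations lift to a map $M\to\Delta_J\otimes\bigoplus_\fp\cK/S_\fp$. The image of this map in $\Delta_J\otimes N$ is killed by $V$, so it is zero by \eqref{eq-faith}. Hence $\varphi$ lifts, which proves \eqref{eq-ext}.

\smallskip\noindent
\emph{Step 4. Comparison.} Let $A'$ and $V'$ belong to the second category. We have $\Ext^1(\Delta_J,\Delta_I)=0$ for $J\succeq I$. So a filtered module $M$ has submodules $M_{\succeq J}$, filtered by the $\Delta_I$ with $I\succeq J$, whose quotients are filtered by the $\Delta_I$ with $I\prec J$.

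Apply \eqref{eq-ext} for both algebras, and induct on the largest index that occurs. For each filtered $A$-module $M$ this gives a filtered $A'$-module $M'$ with $V'M'\cong VM$, compatibly with these submodules. Now
\[
\Ext^1_A(M,\Delta_J)=\operatorname{coker}\big(\Hom_A(M_{\succeq J},\Delta_J)\to\Ext^1_A(M/M_{\succeq J},\Delta_J)\big).
\]
By Steps 2 and 3, the right side can be computed over $Z$. So it is the same for $M$ and $M'$.

Take $M=\bigoplus_IP(I)$. Then $\Ext^1(M',\Delta_J)=0$ for all $J$. Any filtered module is the quotient of a projective module by a filtered one, so $M'$ is projective. It surjects onto every $\Delta_J$, so it is a generator. By Step 2, $\End(M')\cong A$ and $\Hom(M',\Delta_J)\cong\Hom(M,\Delta_J)$. This is the required Morita equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Set $Q_i=0$ in Proposition \ref{prop-rigid}. We get an equivalence $\cC\simeq\Tw(\cD\otimes\Lambda)$ that fixes each $T_I$. It commutes with \eqref{eq-mut}, so it takes $E_I$ to $\B_\beta\Delta_I\otimes\Lambda$. By Proposition \ref{prop-cube}, $L_\beta$ is a commuting cube whose edges generate the degree zero morphisms. Such a cube is unique up to rescaling its vertices by units. So $L_\beta$ goes to $\B_\beta C\otimes\Lambda$, and $L_1$ goes to $C\otimes\Lambda$. By (W4),
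\[
Kh^\sharp(\widehat\sigma)\cong\Ext^*(C,\B_\beta C)\otimes\K\cong Kh(\widehat\sigma;\F)\otimes\K. \qedhere
\]
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Trefoils}
The Khovanov homology of the right-handed trefoil over $\F$ has one generator in each of the bidegrees
\[
(0,1),\ (0,3),\ (2,5),\ (2,7),\ (3,7),\ (3,9).
\]
By Corollary \ref{cor-alt}, $Kh^\sharp$ is free on generators of relative degrees $0$, $-2$, $-2$, $-4$, $-4+1$ and $-5$. This agrees with the direct curve count of \cite[Section 6.3]{Yuan}, and confirms the convention on handedness.

\subsection{The torus knot \texorpdfstring{$T(3,4)$}{T(3,4)}}
Here $Kh$ has ten generators, in bidegrees $(i,j\pm1)$ with
\[
(i,j)=(0,6),\ (2,10),\ (3,12),\ (4,12),\ (5,16).
\]
The width is $3$, so Theorem \ref{thm-main} covers every dimension in the conjecture except $n=5$.

For $n=5$ we have $c=1$. By Theorem \ref{thm-diff}, only $d_1$ can be nonzero, and it must run from $(0,7)$, $(2,11)$, $(3,13)$ or $(5,17)$ to $(4,11)$. These would raise $i-j$ by $0$, $2$, $3$ and $5$, whereas $d_1$ raises it by $4$. So the conjecture holds for $T(3,4)$ in all dimensions.

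\begin{remark}
Conjecture \ref{conj} remains open when $4\leq n\leq2\mathrm{b}+1$ and the width exceeds the bounds of Theorem \ref{thm-main}. In that range, the higher operations of Section \ref{sec-large} define classes in $HH^{2+(n-2)N}(R)$ that we have not shown to vanish. We make no claim in characteristics other than two.
\end{remark}

\begin{thebibliography}{CHT25}

\bibitem[AS19]{AS} M. Abouzaid and I. Smith, \emph{Khovanov homology from Floer cohomology}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[Aur10]{Aur} D. Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard-Floer homology}, J. G\"okova Geom. Topol. \textbf{4} (2010).

\bibitem[BC13]{BC} P. Biran and O. Cornea, \emph{Lagrangian cobordism. I}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[BK09]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

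\bibitem[CHT20]{CHT20} V. Colin, K. Honda, and Y. Tian, \emph{Applications of higher-dimensional Heegaard Floer homology to contact topology}, arXiv:2006.05701.

\bibitem[CHT25]{CHT25} V. Colin, K. Honda, and Y. Tian, \emph{Towards a symplectic Khovanov homology for links in fibered $3$-manifolds}, arXiv:2510.26164.

\bibitem[Fie08]{Fie} P. Fiebig, \emph{Sheaves on moment graphs and a generalization of Verma flags}, Adv. Math. \textbf{217} (2008).

\bibitem[GPS20]{GPS} S. Ganatra, J. Pardon, and V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES \textbf{131} (2020).

\bibitem[Kho00]{Kho} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000).

\bibitem[LS25]{LS} E. LePage and V. Shende, \emph{Aganagic's invariant is Khovanov homology}, arXiv:2505.00327.

\bibitem[MS19]{MS} C. Y. Mak and I. Smith, \emph{Fukaya--Seidel categories of Hilbert schemes and parabolic category $\mathcal O$}, arXiv:1907.07624.

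\bibitem[MO08]{MO} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of the G\"okova Geometry-Topology Conference 2007 (2008).

\bibitem[Rez12]{Rez} R. Rezazadegan, \emph{A spectral sequence for Lagrangian Floer homology}, arXiv:1201.4663.

\bibitem[Rou08]{Rou} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. \textbf{8} (2008).

\bibitem[Sei03]{Sei03} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology \textbf{42} (2003).

\bibitem[Sei08]{Sei08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[SS06]{SS} P. Seidel and I. Smith, \emph{A link invariant from the symplectic geometry of nilpotent slices}, Duke Math. J. \textbf{134} (2006).

\bibitem[Soe90]{Soe} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990).

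\bibitem[Web16]{Web16} B. Webster, \emph{Tensor product algebras, Grassmannians and Khovanov homology}, Contemp. Math. \textbf{680} (2016), arXiv:1312.7357.

\bibitem[Web17]{Web17} B. Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017), arXiv:1309.3796.

\bibitem[Yua23]{Yuan} T. Yuan, \emph{A link invariant from higher-dimensional Heegaard Floer homology}, arXiv:2309.13241.

\end{thebibliography}

\end{document}
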